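\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Tr}{Tr}
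\DeclareMathOperator{\ad}{ad}

\title{The double Johnson filtration and the Rochlin invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro and Vera showed that the Torelli group of $\Sigma_{g,1}$ is the product of the Johnson subgroup and four terms of their double Johnson filtration, and they conjectured that the Johnson subgroup can be omitted. We first show that the product of the four terms is the set of Torelli elements whose Heegaard gluing is the $3$-sphere. We then prove that for every $g\ge3$ these terms generate a subgroup of index exactly two, the kernel of the Rochlin invariant. We also prove the conjectures of Habiro and Vera on the double lower central series and on the Goeritz group, and we answer their two questions on the higher terms of the Johnson filtration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

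A Heegaard splitting singles out two subgroups of the mapping class group of the splitting surface: the classes which extend over one handlebody, and those which extend over the other. One may ask how much of the Torelli group can be built from these two subgroups. For the standard splitting of the $3$-sphere, Habiro and Vera \cite{HV} approached this question through a filtration with two indices, which refines the filtration studied by Johnson \cite{J80a} and Morita \cite{Mo93}. They obtained an answer modulo the Johnson subgroup. In this paper we give the exact answer.

\subsection{The double Johnson filtration}

Let $S^3=V\cup V'$ be the standard Heegaard splitting of genus $g\ge1$, and let $\Sigma$ be the complement of an open disk in $\partial V$. Write $\M$ for the mapping class group of $\Sigma$ and $(J_n\M)_{n\ge1}$ for its Johnson filtration, so that $\I=J_1\M$ is the Torelli group and $\K=J_2\M$ is the Johnson subgroup. Let $\HH$ and $\HH'$ be the handlebody groups of $V$ and $V'$, and let $\G=\HH\cap\HH'$ be the Goeritz group.

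The kernels $\bX$ and $\bY$ of the maps from $K=\pi_1(\Sigma)$ to $\pi_1(V)$ and $\pi_1(V')$ determine a \emph{double lower central series} $(K_{m,n})$ of $K$, recalled in Section~\ref{sec:dlcs}. The \emph{double Johnson filtration} is given, for $m,n\ge-1$, by
\begin{equation}\label{eq:def}
\M_{m,n}=\{h\in\M\mid [h^{\pm1},\bX]\subset K_{m+1,n},\ [h^{\pm1},\bY]\subset K_{m,n+1}\},
\end{equation}
where $[h,k]=h(k)k^{-1}$, and a negative index of $K_{*,*}$ is read as $0$. Its terms of total degree one lie in $\I$. We consider their product
\[
\PP=\M_{2,-1}\cdot\M_{1,0}\cdot\M_{0,1}\cdot\M_{-1,2}.
\]
Habiro and Vera proved that $\I=\PP\cdot\K$, and conjectured that $\I=\PP$ \cite[Theorem 4.29, Conjecture 4.30]{HV}. (We use the numbering of the arXiv version.)

\subsection{Decomposition of the Torelli group}

For $f\in\I$, let $M_f$ be the homology sphere obtained by regluing $V$ and $V'$ with $f$. We show that in every genus
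\begin{equation}\label{eq:introP}
\PP=\{f\in\I\mid M_f\cong S^3\}
\end{equation}
(see Theorem~\ref{thm:product}). So the conjecture fails for $g\ge2$, and the real problem is to find the subgroup $\langle\PP\rangle$ generated by the four terms. The Rochlin invariant of $M_f$ defines a homomorphism $\mu\colon\I\to\Z/2$ \cite{BC}, which vanishes on $\PP$. Our main result is that this is the only obstruction: for every $g\ge3$,
\begin{equation}\label{eq:intromain}
\langle\M_{2,-1},\M_{1,0},\M_{0,1},\M_{-1,2}\rangle=\langle\I\cap\HH,\ \I\cap\HH'\rangle=\ker\mu
\end{equation}
(see Theorem~\ref{thm:main}). Thus the whole Johnson subgroup can be replaced by a single separating Dehn twist $T$:
\[
\I=\langle\PP\rangle\sqcup\langle\PP\rangle\, T.
\]
Since $\I/\K$ is abelian, this implies $\I=\PP\cdot\K$. The bound on the genus is sharp, because $\langle\PP\rangle$ has infinite index for $g=2$ (see Proposition~\ref{prop:low}).

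The closest earlier results concern abelian quotients. Riba \cite{Ri} showed that the Rochlin invariant is essentially the only invariant of homology spheres which induces a homomorphism on the Torelli group. Holden \cite{Ho} computed the image of $\I\cap\HH$ under the Birman--Craggs--Johnson homomorphism. Computations of this kind do not decide whether $\langle\PP\rangle$ is normal or has finite index. For this we start from a theorem of Putman \cite{Pu}, which says that the Torelli group is generated by the stabilizers of two curves meeting once. We deduce that two subgroups attached to these curves, one in each handlebody group, already generate a normal subgroup of $\I$.

Our results also show that three statements of \cite{HV} need to be corrected. In particular, $\PP$ is not a subgroup for $g\ge3$. See Remark~\ref{rem:correction} and Section~\ref{sec:free}.

\subsection{The double lower central series and the Goeritz group}

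On the way to \eqref{eq:introP} we prove the two other conjectures of \cite{HV}, namely Conjectures 3.18 and 4.36:
\[
K_{m,n}=K_{m,0}\cap K_{0,n}\qquad\text{and}\qquad \G/(\M_{1,0}\cdot\M_{0,1})\simeq\mathrm{GL}(g,\Z)
\]
(see Theorems~\ref{thm:dlcs} and~\ref{thm:goeritz}). The first equality shows that the double Johnson filtration is the intersection of the two handlebody filtrations of Habiro and Massuyeau \cite{HM18,HM24}.

\subsection{Higher terms of the Johnson filtration}

Questions 4.31 and 4.32 of \cite{HV} ask whether $J_n\M$ is the product of the groups $\M_{i,j}$ with $i+j=n$, exactly or at least modulo $J_{n+1}\M$. We show that for all $g\ge3$ and $n\ge2$ these groups and $J_{n+1}\M$ generate a subgroup of infinite index in $J_n\M$ (see Theorem~\ref{thm:higher}). For $n=2$, the obstruction we use comes from work of Faes \cite{Fa23}.

\subsection{Organization of the paper}

Section~\ref{sec:dlcs} treats the double lower central series. In Section~\ref{sec:leading} we identify the product $\PP$, and in Section~\ref{sec:generated} the group it generates. Section~\ref{sec:higher} concerns the higher terms.

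\section{The double lower central series of a free group}\label{sec:dlcs}

We write $[a,b]=aba^{-1}b^{-1}$ and ${}^ab=aba^{-1}$, and $\Gamma_n$ denotes the lower central series. In this section $K=F_X*F_Y$ is the free group on two disjoint finite sets $X$ and $Y$, whose normal closures are $\bX$ and $\bY$. Following \cite[Example 3.1]{HV}, put $K_{0,0}=K$ and, for $m,n\ge1$,
\[
K_{m,0}=\Gamma_m\bX,\qquad K_{0,n}=\Gamma_n\bY,\qquad K_{m,n}=[\bX,K_{m-1,n}]\,[\bY,K_{m,n-1}].
\]
These normal subgroups decrease in each index and satisfy $[K_{m,n},K_{m',n'}]\subset K_{m+m',n+n'}$. Moreover $K_{m,1}=[\bX,K_{m-1,1}]$ for $m\ge1$ \cite[Proposition 3.6]{HV}, and $\bX=F_X\cdot K_{1,1}$.

\subsection{A bigraded Lie ring}

For $k\ge0$ and $n\ge1$ set
\[
\g_{k,n}=K_{k,n}/K_{k,n+1}.
\]
The usual commutator identities show that $\g=\bigoplus\g_{k,n}$ is a bigraded Lie ring. The natural maps $\g_{k,n}\to\g_{k',n}$, for $k'\le k$, are compatible with the bracket. The group $\bY$ acts trivially on $\g$, so each $\g_{k,n}$ is a module over $K/\bY=F_X$.

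The group $\bY$ is free on the $F_X$-conjugates of the elements of $Y$. Hence $W=\g_{0,1}$ is the free $\Z[F_X]$-module on $Y$, and $\bigoplus_n\g_{0,n}$ is the free Lie ring on the abelian group $W$. Let $I$ be the augmentation ideal of $\Z[F_X]$.

\begin{lemma}\label{lem:g}
\emph{(i)} The map $\g_{k,1}\to W$ is injective, with image $I^kW$.

\emph{(ii)} The Lie ring $\g$ is generated by $\bigoplus_k\g_{k,1}$.
\end{lemma}

\begin{proof}
(i) We show by induction on $k$ that the module $\g_{k,1}$ is generated by the commutators $[x_1,[\dots,[x_k,y]\dots]]$ with $x_1,\dots,x_k\in X$ and $y\in Y$. Let $k\ge1$. Since $\bX=F_X\cdot K_{1,1}$ and $[K_{1,1},K_{k-1,1}]\subset K_{k,2}$, the group $\g_{k,1}$ is generated by the classes of $[f,v]$ with $f\in F_X$ and $v\in K_{k-1,1}$. Such a class depends only on $f$ and on the class of $v$ in $\g_{k-1,1}$. It is additive in $v$, it is a crossed homomorphism in $f$, and $[f,{}^uv]={}^u[u^{-1}fu,v]$ for $u\in F_X$. So module generators are obtained by taking $f\in X$ and letting $v$ run over module generators of $\g_{k-1,1}$. This completes the induction.

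The images $(x_1-1)\cdots(x_k-1)y$ of these generators form a basis of the free $\Z[F_X]$-module $I^kW$, which proves (i).

(ii) It suffices to prove that $K_{k,n}=\prod_{i=0}^k[K_{i,1},K_{k-i,n-1}]$ for $n\ge2$. This is clear for $k=0$. For $k\ge1$, the factor $[\bY,K_{k,n-1}]$ of $K_{k,n}$ is the term $i=0$. For the factor $[\bX,K_{k-1,n}]$, use induction on $k$ and the three subgroups lemma, which gives
\[
[\bX,[K_{i,1},K_{j,n-1}]]\subset[K_{i+1,1},K_{j,n-1}]\,[K_{i,1},K_{j+1,n-1}].\qedhere
\]
\end{proof}

\subsection{The intersection property}

\begin{theorem}\label{thm:dlcs}
For all $m,n\ge0$ we have $K_{m,n}=K_{m,0}\cap K_{0,n}$.
\end{theorem}

\begin{proof}
Fix $m\ge1$. By induction on $n$, it is enough to prove that
\begin{equation}\label{eq:step}
K_{m,n}\cap K_{0,n+1}=K_{m,n+1}\qquad(n\ge0).
\end{equation}
From $\bX=F_X\cdot K_{1,1}$ we get $K_{m,0}=\Gamma_mF_X\cdot K_{m,1}$ by induction on $m$. As $F_X\cap\bY=1$, this gives \eqref{eq:step} for $n=0$.

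For $n\ge1$, \eqref{eq:step} says that $\g_{m,n}\to\g_{0,n}$ is injective. The abelian groups $I^kW/I^{k+1}W$ and $I^mW$ are free. So $W$ has a $\Z$-basis $Z$ with a weight function $w\colon Z\to\{0,\dots,m\}$ such that, for $k\le m$, the elements of weight at least $k$ form a basis of $I^kW$. By Lemma~\ref{lem:g}(i), each $z\in Z$ has a unique lift to $\g_{w(z),1}$. These lifts define a homomorphism to $\g$ from the free Lie ring $L$ on $Z$, bigraded by weight and length.

Let $L_n^{\ge m}$ be the part of $L$ of length $n$ and weight at least $m$. Composing with the maps $\g_{k,n}\to\g_{m,n}$, $k\ge m$, we obtain
\[
\psi\colon L_n^{\ge m}\longrightarrow\g_{m,n}.
\]
By Lemma~\ref{lem:g}(ii), $\g_{m,n}$ is spanned by brackets of elements $v_s\in\g_{k_s,1}$ with $k_1+\dots+k_n=m$. Each $v_s$ is a combination of basis elements of weight at least $k_s$, so $\psi$ is surjective. The composite of $\psi$ with $\g_{m,n}\to\g_{0,n}$ is the inclusion of $L_n^{\ge m}$ in the length $n$ part of $L$. Hence $\g_{m,n}\to\g_{0,n}$ is injective.
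\end{proof}

Comparing with \eqref{eq:def}, we immediately get the following.

\begin{corollary}\label{cor:intersection}
For all $m,n\ge-1$ we have $\M_{m,n}=\M_{m,-1}\cap\M_{-1,n}$.
\end{corollary}

\section{The leading terms of the double Johnson filtration}\label{sec:leading}

\subsection{Preliminaries and notation}\label{sec:prelim}

Curves are simple and closed, and $T_c$ is the Dehn twist about $c$. A \emph{meridian} of a handlebody is a curve bounding a disk in it. Let $x_i,y_i$ $(1\le i\le g)$ be the standard curves on $\Sigma$, so that $x_i$ is a meridian of $V$ and $y_i$ is a meridian of $V'$. We use the same letters for the standard basis of $K$. Let $U_i$ be a one-holed torus containing $x_i\cup y_i$, the $U_i$ being disjoint. The classes $a_i,b_i$ of $x_i,y_i$ form a symplectic basis of $(H,\omega)$, where $H=H_1(\Sigma;\Z)$. The $a_i$ span a Lagrangian $A$, and the $b_i$ span a Lagrangian $B$. Let $\sigma\colon\M\to\mathrm{Sp}(H)$ be the action on homology.

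Put $F=K/\bX=\pi_1(V)$, which is free on $y_1,\dots,y_g$. Let $\eta\colon\HH\to\Aut(F)$ be the natural map and $\T=\ker\eta$ the twist group. Define $\T'\subset\HH'$ in the same way. By a theorem of Luft \cite{Lu}, $\T$ is generated by the twists about meridians of $V$; see \cite{HM24} for the version with boundary. The groups $\M_{m,-1}$, $m\ge0$, form the Johnson filtration of $\HH$ of \cite{HM18,HM24}. In particular they are normal in $\HH$, and
\begin{equation}\label{eq:HM}
\M_{0,-1}=\HH,\qquad\M_{1,-1}=\T,\qquad[\T,\T]\subset\M_{2,-1}\subset\I\cap\T.
\end{equation}

Set $r_i=T_{x_i}T_{y_i}T_{x_i}$, which exchanges the curves $x_i$ and $y_i$. Conjugation by $r_1\cdots r_g$ exchanges $\M_{m,n}$ and $\M_{n,m}$, so every statement about $V$ has a counterpart for $V'$. By Corollary~\ref{cor:intersection},
\begin{equation}\label{eq:10}
\M_{1,0}=\G\cap\T,\qquad\M_{0,1}=\G\cap\T'.
\end{equation}
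Both groups are normal in $\G$. They lie in $\I$, since a symplectic automorphism preserving $A$ and $B$ is determined by its action on $H/A$, and also by its action on $H/B$.

\begin{remark}
Formula \eqref{eq:def} is the description in \cite[Proposition 4.8]{HV}. The filtration is first introduced there by the conditions $[h^{\pm1},K_{i,j}]\subset K_{m+i,n+j}$ for all $i,j\ge0$. These are equivalent to \eqref{eq:def} when $m,n\ge0$, but can be stronger when an index is $-1$. For instance, $T_{x_1}T_{x_2}\in\T$ does not map $[y_1,y_2]$ into $\bY$. We work with \eqref{eq:def}, since it is the version for which the identifications \eqref{eq:HM}, used throughout \cite{HV}, hold.
\end{remark}

\subsection{Surgery along a curve}

Let $c$ be a nonseparating curve, and let $\Sigma_c$ be the surface obtained by cutting along $c$ and capping the two new boundary components with disks. A mapping class which preserves $c$ and its orientation induces a mapping class of $\Sigma_c$ (see \cite[Chapter 3]{FM}). Let $\R(c)$ be the kernel of this homomorphism, and put
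\[
\B(c)=\R(c)\cap\I.
\]
Clearly ${}^f\B(c)=\B(f(c))$ for all $f\in\M$.

\begin{lemma}\label{lem:surgery}
\emph{(i)} If $c$ is a meridian of $V$, then $\R(c)\subset\HH$. The same holds for $V'$ and $\HH'$.

\emph{(ii)} If $U$ is a one-holed torus and $u\subset U$ is nonseparating, then $T_{\partial U}\in\B(u)$.

\emph{(iii)} Let $c,c'$ be nonseparating curves forming the boundary of a subsurface $S$ of genus one. Then $T_cT_{c'}^{-1}\in\B(u)$ for every curve $u\subset S$ which does not separate $S$. Moreover, $T_cT_{c'}^{-1}T_{\partial U}\in\B(c)$ for every one-holed torus $U\subset S$.
\end{lemma}

\begin{proof}
(i) An element of $\R(c)$ extends over a neighborhood of the disk bounded by $c$. On the boundary of the remaining handlebody the resulting map is isotopic to the identity, so it extends there too.

For (ii) and (iii), note that $\partial U$ bounds a disk in $\Sigma_u$ in the first case. In the second case, $c$ and $c'$ are isotopic in $\Sigma_u$, while $c'$ and $\partial U$ are isotopic in $\Sigma_c$.
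\end{proof}

We will use three standard kinds of elements of $\G$.
\begin{itemize}
\item The \emph{handle exchanges} are half twists which swap $U_i$ and $U_{i+1}$. They induce transpositions of the basis of $F$.
\item The \emph{knob twist} $r_1^2$ inverts $y_1$ in $F$.
\item For $g\ge2$, the \emph{eyeglass twist} is $e=T_\gamma T_{x_1}^{-1}T_{y_2}^{-1}$, where $\gamma$ is the standard band sum of $x_1$ and $y_2$. It lies in $\R(x_1)\cap\R(y_2)\subset\G$, and slides one foot of the first handle of $V$ along $y_2$. Thus it multiplies $y_1$ by $y_2^{\pm1}$ in $F$. It fixes the curves $x_i$ for $i\ne2$, and sends $x_2$ to a band sum of $x_1$ and $x_2$.
\end{itemize}
Their images are Nielsen's generators of $\Aut(F)$. Hence, as observed in \cite{HV},
\begin{equation}\label{eq:TG}
\eta(\G)=\Aut(F),\qquad\HH=\T\cdot\G,\qquad\sigma(\G)\simeq\mathrm{GL}(g,\Z),
\end{equation}
where $\sigma(\G)$ consists of all symplectic automorphisms preserving $A$ and $B$.

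\subsection{The Goeritz group and the twist group}

Let $\mathrm{IA}(F)$ be the group of automorphisms of $F$ which act trivially on its abelianization.

\begin{theorem}\label{thm:goeritz}
We have $\eta(\M_{0,1})=\mathrm{IA}(F)$ and $\I\cap\G=\M_{1,0}\cdot\M_{0,1}$. Consequently $\G/(\M_{1,0}\cdot\M_{0,1})\simeq\mathrm{GL}(g,\Z)$.
\end{theorem}

\begin{proof}
By \eqref{eq:10} and \eqref{eq:TG}, $\eta(\M_{0,1})$ is a normal subgroup of $\Aut(F)$ contained in $\mathrm{IA}(F)$. The latter is trivial for $g=1$. For $g\ge2$, Magnus \cite{Mag} showed that it is the normal closure of the automorphism which conjugates $y_1$ by $y_2$ and fixes the other generators. As in \cite{Om}, this automorphism or its inverse is induced by $T_{y_2}T_{y_2'}^{-1}$, where $y_2'$ is the standard band sum of $y_2$ and $\partial U_1$; this map drags $U_1$ along $y_2$. It lies in $\T'$, because $y_2$ and $y_2'$ are meridians of $V'$. It also lies in $\B(x_1)\subset\HH$. So it belongs to $\M_{0,1}$, and the first assertion follows.

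Given $f\in\I\cap\G$, choose $h\in\M_{0,1}$ with $\eta(h)=\eta(f)$. Then $fh^{-1}\in\G\cap\T=\M_{1,0}$.
\end{proof}

For $g\ge3$, the next proposition can also be deduced from the generators of $\I\cap\T$ found by Pitsch \cite{Pi}; see \cite[Section 2]{Om}. We give a direct proof which works in every genus.

\begin{proposition}\label{prop:twist}
We have $\I\cap\T=[\T,\T]\cdot\M_{1,0}=\M_{2,-1}\cdot\M_{1,0}$.
\end{proposition}

\begin{proof}
Put $L=[\T,\T]\cdot\M_{1,0}$. By \eqref{eq:HM} it suffices to show that $\I\cap\T\subset L$. The group $L$ is normalized by $\T$ and by $\G$, hence by $\HH$. The quotient $\bar\T=\T/L$ is abelian, and $\HH$ acts on it through $\Aut(F)$. The action on homology gives a homomorphism $\bar\sigma$ from $\bar\T$ to the group $\mathrm{Sym}$ of symmetric tensors in $A\otimes A$, which sends a meridian twist $T_c$ to $[c]\otimes[c]$. We must show that $\bar\sigma$ is injective.

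Cutting $\Sigma$ along $\mathbf x=x_1\cup\dots\cup x_g$ gives a disk with holes $1^\pm,\dots,g^\pm$. Every curve in it is a meridian of $V$. Let $S(\mathbf x)\subset\bar\T$ be the subgroup generated by the twists about these curves. The class $t_J$ of such a twist depends only on the set $J$ of holes that the curve encloses. In the abelianization of the framed pure braid group we have
\[
t_J=\sum_{\alpha\in J}t_\alpha+\sum_{\{\alpha,\beta\}\subset J}p_{\alpha\beta},\qquad\text{where }p_{\alpha\beta}=t_{\{\alpha,\beta\}}-t_\alpha-t_\beta.
\]
In $\bar\T$ we have $t_{i^+}=t_{i^-}=:t_i$. Let $j\ne i$, and let $x_j'$ be a band sum of $\partial U_i$ with the hole $j^\epsilon$. By Lemma~\ref{lem:surgery}, both $T_{\partial U_i}$ and $T_{x_j}T_{x_j'}^{-1}$ lie in $\T\cap\B(y_i)\subset\M_{1,0}$. Therefore $t_{\{i^+,i^-\}}=0$ and $t_{\{i^+,i^-,j^\epsilon\}}=t_j$, that is,
\[
p_{i^+i^-}=-2t_i,\qquad p_{i^-j^\epsilon}=-p_{i^+j^\epsilon}.
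\]
So $S(\mathbf x)$ is generated by the $t_i$ and the $p_{i^+j^+}$ with $i<j$. Their images $a_i\otimes a_i$ and $\pm(a_i\otimes a_j+a_j\otimes a_i)$ form a basis of $\mathrm{Sym}$. Thus $\bar\sigma$ maps $S(\mathbf x)$ isomorphically onto $\mathrm{Sym}$.

We claim that $S(\mathbf x)$ is invariant under $\HH$. Handle exchanges and the knob twist preserve $\mathbf x$, so only $e$ has to be considered. The curve $e(x_2)$ encloses exactly two holes, one over $x_1$ and one over $x_2$. Hence, for all $i<j$, there is a curve outside $e(x_2)$ enclosing just one hole over $x_i$ and one over $x_j$. These curves and the $x_i$ can be made disjoint from both $\mathbf x$ and $e(\mathbf x)$. Their twists generate a subgroup of $S(\mathbf x)\cap{}^eS(\mathbf x)$ which maps onto $\mathrm{Sym}$. Since $\bar\sigma$ is injective on $S(\mathbf x)$ and on ${}^eS(\mathbf x)$, these two groups coincide. This proves the claim.

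Every meridian of $V$ is carried by an element of $\HH$ to a curve disjoint from $\mathbf x$. By Luft's theorem and the claim, $\bar\T=S(\mathbf x)$.
\end{proof}

\subsection{The product of the four terms}

For $f\in\M$, let $M_f$ be the closed manifold obtained from $V$ by attaching $2$-handles along $f(y_1),\dots,f(y_g)$ and then a ball. It depends only on the double coset $\HH f\HH'$, and $\pi_1(M_f)=K/(\bX\cdot f(\bY))$. Waldhausen's uniqueness theorem for Heegaard splittings of $S^3$ \cite{Wa} says that $M_f\cong S^3$ if and only if $f\in\HH\cdot\HH'$.

\begin{theorem}\label{thm:product}
For every $g\ge1$ we have $\I\cap\HH=\M_{2,-1}\cdot\M_{1,0}\cdot\M_{0,1}$, and
\[
\PP=(\I\cap\HH)\cdot(\I\cap\HH')=\{f\in\I\mid M_f\cong S^3\}.
\]
\end{theorem}

\begin{proof}
Since $\eta(\I\cap\HH)\subset\mathrm{IA}(F)$, Theorem~\ref{thm:goeritz} gives $\I\cap\HH=(\I\cap\T)\cdot\M_{0,1}$. Now Proposition~\ref{prop:twist} gives the first formula. Exchanging $V$ and $V'$ and taking inverses, we get $\I\cap\HH'=\M_{1,0}\cdot\M_{0,1}\cdot\M_{-1,2}$. As $\M_{1,0}\cdot\M_{0,1}$ is a group, $\PP=(\I\cap\HH)\cdot(\I\cap\HH')$.

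It remains to see that this set contains $\I\cap(\HH\cdot\HH')$, for which we follow \cite{Pi}. Suppose $hh'\in\I$ with $h\in\HH$ and $h'\in\HH'$. Then $\sigma(h)=\sigma(h')^{-1}$ preserves $A$ and $B$, so it equals $\sigma(k)$ for some $k\in\G$. We have $hh'=(hk^{-1})(kh')$, and both factors lie in $\I$.
\end{proof}

\section{The subgroup generated by the leading terms}\label{sec:generated}

\subsection{A normal subgroup attached to two curves}

Write $x=x_1$, $y=y_1$ and $r=r_1$. Let $\Sigma'$ be a subsurface of genus $g-1$ with one boundary component, disjoint from $U_1$, and let $\I'\subset\I$ be its Torelli group. Denote by $\I(c)$ the stabilizer in $\I$ of a curve $c$.

\begin{lemma}[Putman]\label{lem:putman}
For $g\ge3$, the group $\I$ is generated by $\I(x)$ and $\I(y)$.
\end{lemma}

\begin{proof}
The same statement for the Torelli group $\hat\I$ of the closed surface $\partial V$ is due to Putman; see \cite[Section 1 and Lemma 3.1]{Pu}. Since the complement of $x$ is connected, $\I(x)$ maps onto the stabilizer of $x$ in $\hat\I$, and likewise for $y$. The kernel of $\I\to\hat\I$ is generated by $T_{\partial\Sigma}$ and the disk-pushing maps along the $2g$ standard loops. Each of these loops can be chosen disjoint from $x$ or from $y$.
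\end{proof}

The following observation is the key step.

\begin{proposition}\label{prop:E}
Let $g\ge3$ and $\E=\langle\B(x),\B(y)\rangle$. Then $\E$ is normal in $\I$, we have $\I=\E\cdot\I'$, and $[r^{\pm1},\I]\subset\E$.
\end{proposition}

\begin{proof}
The surface $\Sigma_x$ is the union of $\Sigma'$ and a collar. An element of $\I(x)$ acts trivially on $H_1(\Sigma_x)$, so it induces on $\Sigma_x$ the same mapping class as some element of $\I'$. Hence $\I(x)=\B(x)\cdot\I'$, and similarly $\I(y)=\B(y)\cdot\I'$. The group $\I'$ fixes $x$ and $y$, so it normalizes $\E$. Thus $\E\cdot\I'$ is a group in which $\E$ is normal. By Lemma~\ref{lem:putman} this group is $\I$.

The element $r$ exchanges $x$ and $y$, so it normalizes $\E$ and acts on $\I/\E$. It commutes with $\I'$, so this action is trivial.
\end{proof}

\subsection{The spin mapping class group}

The self-linking number in $S^3$, taken modulo $2$, is the quadratic form
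\[
q\Big(\sum m_ia_i+n_ib_i\Big)=\sum m_in_i\pmod 2
\]
on $H$. It satisfies $q(u+v)=q(u)+q(v)+\omega(u,v)$. Let $\M[q]\subset\M$ be its stabilizer. For a one-holed torus $U$, let $\Arf(U)$ be the Arf invariant of $q$ on $H_1(U)$. Thus $\Arf(U)=1$ if and only if $q=1$ on all nonseparating curves in $U$. Such tori exist for $g\ge2$: realize the classes $a_1+b_1$ and $a_1+a_2+b_2$ by curves meeting once.

\begin{lemma}\label{lem:spin}
Let $g\ge2$.

\emph{(i)} The group $\M[q]$ is generated by $\I$, $\G$ and $r$.

\emph{(ii)} It acts transitively on the nonseparating curves with a given value of $q$, and on the one-holed tori of Arf invariant $1$.
\end{lemma}

\begin{proof}
(i) The group $\sigma(\M[q])$ is the theta group. By \cite[Chapter II, Appendix to \S5]{Mu}, it is generated by $\sigma(\G)$, by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and by the matrices $\left(\begin{smallmatrix}1&S\\0&1\end{smallmatrix}\right)$ with $S$ symmetric and of even diagonal. Each $\sigma(r_i)$ is conjugate to $\sigma(r)$ under $\sigma(\G)$, and the product of the $\sigma(r_i)$ is the second generator or its inverse. The matrix $\sigma(r_2er_2^{-1})$ is of the third kind, with $S=\pm(E_{12}+E_{21})$. The $\mathrm{GL}(g,\Z)$-orbit of this $S$ spans all symmetric matrices of even diagonal.

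(ii) Let $(c,d)$ and $(c',d')$ be pairs of curves meeting once, with $q(c)=q(c')$ and $q(d)=q(d')$. Choose $\phi\in\M$ carrying the first pair to the second. The forms $q$ and $q\circ\phi$ agree on the span of $c$ and $d$, so they have the same Arf invariant on its orthogonal complement. By Arf's classification we can compose $\phi$ with a class supported away from $c\cup d$ so that $\phi\in\M[q]$.

This proves the assertion on tori. For curves, note that every nonseparating $c$ has a partner $d$ with $q(d)=0$. Indeed, if $q(d)=1$, replace $d$ by its band sum with a curve on which $q=1$ and which is disjoint from $c\cup d$.
\end{proof}

\subsection{The main theorem}

Birman and Craggs \cite{BC} proved that the Rochlin invariant of $M_f$ defines a homomorphism $\mu\colon\I\to\Z/2$. Johnson \cite{J80b} showed that $\mu(T_{\partial U})=\Arf(U)$ for every one-holed torus $U$. He also showed that for $g\ge3$ the group $\I$ is generated by the maps $T_cT_{c'}^{-1}$ of Lemma~\ref{lem:surgery}(iii) \cite{J79}.

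\begin{theorem}\label{thm:main}
For every $g\ge3$ we have
\[
\langle\M_{2,-1},\M_{1,0},\M_{0,1},\M_{-1,2}\rangle=\langle\I\cap\HH,\ \I\cap\HH'\rangle=\ker\mu.
\]
This subgroup has index two in $\I$. The other coset contains $T_{\partial U}$ for every one-holed torus $U$ with $\Arf(U)=1$.
\end{theorem}

\begin{proof}
The first equality follows from Theorem~\ref{thm:product}. Let $N$ be the subgroup generated by the conjugates of $\E$ under $\G$. By Lemma~\ref{lem:surgery}(i),
\[
N\subset\langle\I\cap\HH,\ \I\cap\HH'\rangle\subset\ker\mu.
\]
Since $\mu$ is surjective, it suffices to prove that $N$ has index at most two in $\I$.

\smallskip
\emph{Step 1. The group $N$ is normal in $\M[q]$, and it contains $\B(c)$ for every nonseparating curve $c$ with $q(c)=0$.}

By Proposition~\ref{prop:E}, each conjugate of $\E$ is normal in $\I$, and $[r^{\pm1},N]\subset\E\subset N$. So $N$ is normalized by $\I$, $\G$ and $r$, which generate $\M[q]$. As $N\supset\B(x)$ and $q(x)=0$, the second assertion follows from Lemma~\ref{lem:spin}(ii).

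\smallskip
\emph{Step 2. The group $Q=\I/N$ is generated by classes of twists $T_{\partial U}$ with $\Arf(U)=1$ and $T_{\partial U}^2\in N$.}

Consider one of Johnson's generators $T_cT_{c'}^{-1}$. Let $S$ be the genus one subsurface bounded by $c\cup c'$, and let $U\subset S$ be a one-holed torus. We use Step~1 and Lemma~\ref{lem:surgery} repeatedly.

Suppose $q(c)=1$. A nonseparating curve in $U$ and its band sum with $c$ have different values of $q$, and neither separates $S$. Hence $T_cT_{c'}^{-1}\in\B(u)$ for a curve $u$ with $q(u)=0$, and the generator is trivial in $Q$.

Suppose $q(c)=q(c')=0$. Then
\[
T_cT_{c'}^{-1}T_{\partial U}\in\B(c)\subset N\qquad\text{and}\qquad T_{c'}T_c^{-1}T_{\partial U}\in\B(c')\subset N.
\]
The three twists commute, so $T_{\partial U}^2\in N$, and the generator equals $T_{\partial U}$ in $Q$. If $\Arf(U)=0$, then $U$ contains a nonseparating curve $u$ with $q(u)=0$, and $T_{\partial U}\in\B(u)\subset N$. This completes Step~2.

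\smallskip
\emph{Step 3. The conjugation action of $\M[q]$ on $Q$ is trivial.}

Let $C$ be the kernel of this action, a normal subgroup of $\M[q]$. By Proposition~\ref{prop:E}, we have $r\in C$ and $\I'$ maps onto $Q$. Since $[\R(x),\I']\subset\B(x)$, it follows that $C$ contains $\R(x)\cap\M[q]$. In particular $T_x^2\in C$ and $e\in C$.

Therefore $C$ contains $rT_x^{-2}=T_xT_yT_x^{-1}$, which is the twist about the curve $T_x(y)$, and $q(T_x(y))=1$. By Lemma~\ref{lem:spin}(ii), $C$ contains the twist about every nonseparating curve on which $q=1$. If $\Arf(U)=1$ and $c,d\subset U$ meet once, we get $T_{\partial U}=(T_cT_d)^6\in C$. By Step~2, $Q$ is generated by central elements. So $Q$ is abelian, which means that $\I\subset C$.

Finally, $\sigma(C)$ meets $\sigma(\G)\simeq\mathrm{GL}(g,\Z)$ in a normal subgroup. This subgroup contains the elementary matrix $\sigma(e)$ and the matrix $\sigma(r^2)$ of determinant $-1$, so it is all of $\sigma(\G)$. Hence $\G\subset C$, and $C=\M[q]$ by Lemma~\ref{lem:spin}(i).

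\smallskip
By Lemma~\ref{lem:spin}(ii) and Step~3, all twists $T_{\partial U}$ with $\Arf(U)=1$ have the same class in $Q$. By Step~2, $Q$ has order at most two.
\end{proof}

\begin{corollary}\label{cor:S3}
Let $g\ge3$ and $f\in\I$. Then $M_f$ has trivial Rochlin invariant if and only if $f=f_1\cdots f_k$ for some $f_i\in\I$ with $M_{f_i}\cong S^3$.
\end{corollary}

\subsection{Sharpness}

Let $\lambda(f)$ be the Casson invariant of $M_f$. It reduces to $\mu(f)$ modulo $2$, and Morita \cite{Mo89} proved that $\lambda$ is a homomorphism on $\K$.

\begin{proposition}\label{prop:low}
If $g=1$, then $\PP=\I$. If $g=2$, then $\langle\PP\rangle$ has infinite index in $\I$. If $g\ge3$, then $\PP\ne\langle\PP\rangle$.
\end{proposition}

\begin{proof}
For $g=1$, the group $\I$ is generated by $T_{\partial\Sigma}\in\M_{1,0}$. For $g\ge2$, choose $U$ with $\Arf(U)=1$, so that $\lambda(T_{\partial U})$ is odd.

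The manifold $M_f$ depends only on the image of $f$ in the Torelli group of the closed surface. For $g=2$ that group is generated by separating twists \cite{Po}, so $\K$ maps onto it. Hence $\lambda\colon\I\to\Z$ is a nonzero homomorphism, and it vanishes on $\PP$.

For $g\ge3$ we have $T_{\partial U}^2\in\langle\PP\rangle$ by Theorem~\ref{thm:main}. But $\lambda(T_{\partial U}^2)\ne0$, so $T_{\partial U}^2\notin\PP$.
\end{proof}

\begin{remark}\label{rem:correction}
Proposition 4.25 of \cite{HV} asserts that $\PP$ is a subgroup, which is therefore not the case for $g\ge3$. Its proof rests on the inclusion $[\M_{2,-1},\M_{-1,2}]\subset\M_{1,1}$, taken from \cite[Proposition 4.11]{HV}, and this inclusion must fail as well. The three subgroups lemma does not apply to it, because $\M_{2,-1}$ and $\M_{-1,2}$ do not preserve all the groups $K_{m,n}$. Neither the equality $\I=\PP\cdot\K$ nor the present paper depends on these statements.
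\end{remark}

\begin{remark}
The number $k$ of factors in Corollary~\ref{cor:S3} is unbounded. Ma and Wang \cite{MW} constructed nonzero homogeneous quasimorphisms on $\M$ which vanish on $\HH$, hence on its conjugate $\HH'$. Such a quasimorphism is bounded on each set $\PP^k$. It cannot vanish on $\ker\mu$, for it would then descend to $\mathrm{Sp}(2g,\Z)$, which has no nonzero homogeneous quasimorphism \cite{BM}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:product} and known results also tell how deep a term of the Johnson filtration can replace $\K$ in the formula $\I=\PP\cdot\K$. If $f\in\PP\cdot J_n\M$, then $M_f\cong M_j$ for some $j\in J_n\M$. Conversely, if $M_f\cong M_j$, then after stabilization $f=hjh'$ with $h\in\HH$ and $h'\in\HH'$, by the Reidemeister--Singer theorem, and so $f\in hh'\cdot J_n\M\subset\PP\cdot J_n\M$. Faes \cite{Fa22} proved that every homology sphere is some $M_j$ with $j\in J_4\M$. Pitsch and Riba \cite{PR} proved that the Poincar\'e sphere is never $M_j$ with $j\in J_5\M$. Hence every $f\in\I$ lies in $\PP\cdot J_4\M$ after stabilization, whereas $\I\ne\PP\cdot J_5\M$ for all $g\ge2$.
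\end{remark}

\subsection{Automorphisms of free groups}\label{sec:free}

Let $K=F_X*F_Y$ be as in Section~\ref{sec:dlcs}, and define $\A_{m,n}\subset\Aut(K)$ by the conditions in \eqref{eq:def}. The argument for \cite[Theorem 4.39]{HV} shows that $\A_{2,-1}$, $\A_{1,0}$, $\A_{0,1}$ and $\A_{-1,2}$ generate $\mathrm{IA}(K)$. That theorem is stated as a product decomposition, and in this form it fails when $|X|,|Y|\ge2$.

Indeed, the first two groups preserve $\bX$ and the last two preserve $\bY$. So every $\phi$ in their product satisfies $\bX\cdot\phi(\bY)=K$. Now take a Torelli element $f$ in genus two for which $M_f$ is the Poincar\'e sphere, and extend its action on $\langle x_1,x_2,y_1,y_2\rangle$ by the identity. We obtain $\phi\in\mathrm{IA}(K)$ with $K/(\bX\cdot\phi(\bY))\simeq\pi_1(M_f)\ne1$.

\section{Higher terms of the Johnson filtration}\label{sec:higher}

In this section $g\ge3$. The $n$-th Johnson homomorphism assigns to $h\in J_n\M$ the degree $n$ derivation $\tau_n(h)$ of the free Lie ring $\Lie(H)$ which sends the class of $k\in K$ to the class of $[h,k]$. Its kernel is $J_{n+1}\M$, and the $\tau_n$ take commutators to brackets \cite{Mo93}. By \cite{J80a}, the image of $\tau_1$ is $\Lambda^3H$, where $u\wedge v\wedge w$ stands for the derivation
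\[
z\longmapsto\omega(u,z)[v,w]+\omega(v,z)[w,u]+\omega(w,z)[u,v].
\]

\subsection{A trace}

Write an element of positive degree of the tensor algebra $T(B)$ as $u=\sum_j(\partial_ju)b_j$. For a derivation $d$ of $\Lie(B)$ of positive degree, put
\[
\Tr(d)=\sum_i\partial_i(db_i)\in T(B)/[T(B),T(B)].
\]
This is Satoh's refinement \cite{Sa} of Morita's trace \cite{Mo93}. The identity $\partial_j(du)=d(\partial_ju)+\sum_k(\partial_ku)\,\partial_j(db_k)$ gives
\begin{equation}\label{eq:cocycle}
\Tr[d,d']=d(\Tr d')-d'(\Tr d).
\end{equation}
For a derivation $d$ of $\Lie(H)$, let $\bar d$ be the derivation of $\Lie(B)$ which sends $b_i$ to the image of $db_i$ under the projection killing $A$. Consider the $2\times2$ matrices
\[
P_1=E_{12},\qquad P_2=E_{11},\qquad P_3=E_{21},\qquad P_i=0\quad(i>3).
\]
For $h\in J_n\M$, let $\Phi_n(h)$ be the integer obtained from $\Tr\big(\overline{\tau_n(h)}\big)$ by substituting $P_i$ for $b_i$ and taking the matrix trace. Then $\Phi_n\colon J_n\M\to\Z$ is a homomorphism which vanishes on $J_{n+1}\M$.

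The next lemma is a case of the known vanishing of traces on automorphisms of free groups (see \cite{Da}). It was applied to the handlebody group in degree two by Faes \cite{Fa23}. We include the short proof.

\begin{lemma}\label{lem:trace}
For $n\ge2$, the homomorphism $\Phi_n$ vanishes on $\HH\cap J_n\M$.
\end{lemma}

\begin{proof}
Let $h\in\HH\cap J_n\M$ and $\phi=\eta(h)$, and let $D\phi=(\partial\phi(y_i)/\partial y_j)$ be the matrix of Fox derivatives. Define $\rho\colon F\to\mathrm{GL}(2,\Z[[t]])$ by $\rho(y_i)=1+tP_i$. We have $\phi(y_i)=u_iy_i$, where $u_i\in\Gamma_{n+1}F$ represents $\overline{\tau_n(h)}(b_i)$. Hence $\rho(D\phi)\equiv1\pmod{t^n}$ and
\[
\det\rho(D\phi)\equiv1+\Phi_n(h)\,t^n\pmod{t^{n+1}}.
\]
By Nielsen's theorem and the chain rule, $D\phi$ is a product of elementary matrices, permutation matrices and diagonal matrices with entries in $\pm F$. So $\det\rho(D\phi)=\pm(1+t)^k$ for some $k\in\Z$. Since $n\ge2$, the sign is $+$ and $k=0$. Thus $\Phi_n(h)=0$.
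\end{proof}

\subsection{The terms of total degree \texorpdfstring{$n$}{n}}

\begin{theorem}\label{thm:higher}
Let $g\ge3$ and $n\ge2$. The subgroup generated by $J_{n+1}\M$ and the groups $\M_{i,j}$ with $i+j=n$ and $i,j\ge-1$ has infinite index in $J_n\M$.
\end{theorem}

\begin{proof}
If $i\ge0$, then $\M_{i,j}\subset\HH\cap J_n\M$. If $h\in\M_{-1,n+1}$, then $[h,\bY]\subset\Gamma_{n+2}K$, so $\tau_n(h)$ vanishes on $B$. By Lemma~\ref{lem:trace}, the subgroup in question lies in $\ker\Phi_n$. It remains to show that $\Phi_n\ne0$.

Set
\[
d_2=[b_1\wedge b_2\wedge b_3,\ a_1\wedge a_2\wedge b_1],\qquad\xi=a_1\wedge b_2\wedge b_1,\qquad d_{k+1}=[\xi,d_k].
\]
Then $d_n=\tau_n(h)$ for some $h\in\Gamma_n\I\subset J_n\M$. We compute
\[
d_2b_1=-[[b_3,b_1],b_1],\qquad d_2b_2=-[b_1,[b_2,b_3]],\qquad\xi b_1=[b_2,b_1],
\]
and $d_2$ and $\xi$ vanish on the remaining $b_i$. In particular, $\xi$ and all the $d_k$ preserve $\Lie(B)$, so $\bar d_{k+1}=[\bar\xi,\bar d_k]$. Moreover,
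\[
\Tr\bar d_2=(2b_1b_3-b_3b_1)+b_1b_3=2b_1b_3,\qquad\Tr\bar\xi=b_2.
\]
The element $\bar d_k(b_2)$ is a Lie element of degree at least two, so it vanishes modulo commutators. Thus \eqref{eq:cocycle} gives $\Tr\bar d_{k+1}=\bar\xi(\Tr\bar d_k)$, and
\[
\Tr\bar d_n=2\,\ad_{b_2}^{\,n-2}(b_1)\cdot b_3.
\]
Since $[P_2,P_1]=P_1$ and $P_1P_3$ has trace $1$, we obtain $\Phi_n(h)=2$.
\end{proof}

Together with Theorem~\ref{thm:product}, this settles both questions of \cite{HV} for $g\ge3$. The equality $J_n\M=\prod_{i+j=n}\M_{i,j}$ holds for no $n\ge1$, and it holds modulo $J_{n+1}\M$ only for $n=1$.

\end{document}
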